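\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3cm,left=3cm,right=3cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\disc}{\operatorname{disc}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}

\begin{document}

\title{Potential density on hyperk\"ahler varieties\\ with infinitely many flops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A variety over a number field is called potentially dense (PD) if its points over some finite extension of that field are Zariski-dense. Rational and abelian varieties are PD, and Campana's conjectures \cite{C} predict the same for all smooth projective varieties with trivial canonical bundle. For K3 surfaces, the basic result is the theorem of Bogomolov and Tschinkel \cite{BT}: an elliptic fibration or an infinite automorphism group is enough.

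One would like to extend both halves of this theorem to hyperk\"ahler varieties, that is, to projective irreducible holomorphic symplectic manifolds. The first half is now well understood. After the work of Hassett and Tschinkel on Hilbert schemes \cite{HT1}, Gong \cite{G} proved that hyperk\"ahler varieties of the known types with a rational Lagrangian fibration are PD. Self-maps of degree greater than one have also been used with success, notably for varieties of lines on cubic fourfolds (\cite{AVo}, \cite{ABR}, \cite{X}).

The second half should say that $X$ is PD whenever $\Bir(X)$ is infinite. Here there are particular examples: the fourfolds of \cite{HT2} and \cite{A}, and the sixfolds of Amerik and Lozhkin \cite{AL}. The latter are the Hilbert cubes of K3 surfaces with intersection form $6x^2+16xy+6y^2$. They have finitely many automorphisms, but carry a birational automorphism $f$ of infinite order, the product of two flops in Lagrangian copies of $\P^3$. Amerik and Lozhkin show that the $f$-orbit of one such $\P^3$ is Zariski-dense.

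Two things prevent their argument from applying in general. First, the iterates of a subvariety may meet the indeterminacy locus in excess dimension, and are then not governed by cohomology. It is not even clear that they are distinct. In \cite{AL} this is excluded by means of the explicit Mori cone. Second, the possible dimensions of the orbit closure are eliminated one at a time, by arguments which reach only the extreme cases.

In this paper we overcome both difficulties, keeping the idea of iterating a rational Lagrangian subvariety $V$ of a flopped locus. Let $X$ be of $K3^{[n]}$-type and Picard number two, with $\Bir(X)$ infinite and $\Aut(X)$ finite. Such a variety has no rational Lagrangian fibration and is not birational to a Hilbert scheme. Its positive cone is cut into chambers by infinitely many walls, each giving a flop. We consider the two kinds of walls with the smallest exceptional loci: a $\P^n$ (type I), and a $\P^{n-1}$-bundle over a K3 surface (type II); see Definition \ref{def:types}. In dimension six there are no other flops.

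The proof has three steps. Let $\lambda>1$ be the spectral radius of $f$ on $\NS(X)$. If the iterates $f^m(V)$ lie in any proper closed subset, their degrees are $O(\lambda^{(n-1)m})$ (Section \ref{sec:coh}). Next, we allow excess intersections, but bound their effect by a single intersection number, which the dynamics makes small (Section \ref{sec:wall}). Finally, each flop is seen to remove only a definite fraction, less than one, of the expanding part of the class of $V$. The degrees therefore grow at least like $\lambda^{(n-1/2)m}$ (Section \ref{sec:pd}).

We also show that density of the indeterminacy loci is a general phenomenon. Recall that $f$ is \emph{cohomologically hyperbolic} if one of its dynamical degrees is strictly larger than all the others. For such maps, in any deformation type and for any kind of flop, we control excess intersections by the vanishing of a power of the symplectic form (Section \ref{sec:hyp}).

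Here are the main results. Picard numbers, groups and contractions are always the geometric ones.

\medskip

\noindent{\bf Theorem A:} For every $n\geq2$ there is a constant $d_n$ with the following property. Let $X$ be a variety of $K3^{[n]}$-type and Picard number two over a number field, with $\Bir(X)$ infinite, $\Aut(X)$ finite and $|\disc\NS(X)|>d_n$. If all its walls are of type I or II, then $X$ is PD. In particular:
\begin{enumerate}
\item Outside finitely many N\'eron--Severi lattices, every sixfold of $K3^{[3]}$-type and Picard number two with $\Bir(X)$ infinite and $\Aut(X)$ finite is PD.
\item In every dimension $2n\geq4$ there are infinitely many $19$-dimensional families in which all members of Picard number two over number fields are PD, have finite automorphism group, and have no rational Lagrangian fibration.
\end{enumerate}

\noindent{\bf Theorem B:} Let $f$ be a cohomologically hyperbolic birational automorphism of a hyperk\"ahler variety $X$ of dimension $2n$. Then either an iterate of $f$ is biregular, or the union of the indeterminacy loci $\Ind(f^m)$, $m>0$, is Zariski-dense. In the second case, if $X$ is defined over a number field, it is PD provided that the components of the flopping loci on its hyperk\"ahler models are PD. This holds when they have dimension $n$.

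\medskip

These results fall short of the full analogue of \cite{BT}. We do not treat biregular automorphisms, the finitely many lattices excluded in Theorem A, or the remaining flops unless their exceptional loci are known to be PD.

\section{The examples}\label{sec:ex}

Until Section \ref{sec:pd} we work over $\C$. We write $\sigma$ for the symplectic form and $q$ for the Beauville--Bogomolov form, and use $q$ to view classes of curves in $\NS(X)_\Q$.

Let $X$ be of $K3^{[n]}$-type. Then $H^2(X,\Z)$ is the orthogonal of a primitive vector $v$, with $v^2=2n-2$, in the Mukai lattice. Let $M$ be the saturation of $\NS(X)\oplus\Z v$, and let $\bar a$ denote the projection of $a\in M$ to $\NS(X)_\Q$. By \cite[Sections 5 and 12]{BM} and \cite{BHT}, the ample cones of the hyperk\"ahler models of $X$ are the chambers cut out in the movable cone by the \emph{walls} $\bar a^\perp$, where
\begin{equation}\label{eq:wall}
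a\in M,\qquad a^2\geq-2,\qquad |(a,v)|\leq n-1,\qquad q(\bar a)=a^2-\frac{(a,v)^2}{2n-2}<0.
\end{equation}
The lattice of the wall is the saturation of $\Z a+\Z v$. The wall is \emph{divisorial} if this lattice contains a class $a$ with $(a^2,(a,v))$ equal to $(-2,0)$, $(0,1)$ or $(0,2)$. The movable cone is cut out of the positive cone by the divisorial walls, and the other walls give flops.

\begin{definition}\label{def:types}
A wall is of type I, respectively II, if its lattice has a basis $a,b$ with $v=a+b$ and
\[
\text{\rm(I)}\quad a^2=b^2=-2,\ (a,b)=n+1;\qquad\quad \text{\rm(II)}\quad a^2=-2,\ b^2=0,\ (a,b)=n\geq3.
\]
We put $k=n$, $\kappa^2=\frac{n+3}{2}$ in type I, and $k=n-1$, $\kappa^2=\frac{n^2}{2n-2}$ in type II, with $\kappa>0$.
\end{definition}

The geometry of these walls is known; compare \cite{HT3}.

\begin{proposition}\label{prop:geom}
On either side of a wall of type I or II, the exceptional locus $E$ is a $\P^k$-bundle over a base $B$, with normal bundle $\Omega_{E/B}$, and the flop is the Mukai flop along $E$. The class $\ell$ of a line in a fibre has $q(\ell)=-\kappa^2$. In type I, $B$ is a point. In type II, $B$ is a projective K3 surface, and restriction to $E$ induces a Hodge isometry from $\ell^\perp\subset H^2(X,\Q)$ onto $H^2(B,\Q)$.
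\end{proposition}

\begin{proof}
For moduli spaces of Bridgeland stable objects this is a case of \cite[Section 14]{BM}. The only decomposition of $v$ is $a+b$, so $E$ is the bundle of extensions over the product $B$ of the moduli spaces with Mukai vectors $a$ and $b$. One has $\ell=\pm\bar a$, and the last assertion is Mukai's isometry $H^2(B,\Q)\cong(b^\perp/b)_\Q$. In general, the contraction is a locally trivial deformation of one of these \cite{BL}, and the description is preserved by such deformations (see also \cite{AVe}).
\end{proof}

\begin{proposition}\label{prop:chambers}
Let $X$ have Picard number two, with $\Bir(X)$ infinite and $\Aut(X)$ finite. Let $D_\pm$ span the boundary rays of the positive cone, with $q(D_+,D_-)=\frac12$. Then these rays are irrational, no wall is divisorial, and the walls are spanned by classes
\[
A_j=e^{s_j}D_++e^{-s_j}D_-,\qquad \dots<s_0<s_1<s_2<\dots.
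\]
If $X_j$ is the model with nef cone $\langle A_{j-1},A_j\rangle$, then for some $N>0$ there is an isomorphism $X_{N+1}\cong X_1$ taking $A_{j+N}$ to $A_j$ for all $j$. If all the walls are of type I or II, the gaps $\tau_j=s_{j+1}-s_j$ tend to infinity with $|\disc\NS(X)|$, uniformly in $X$ and $j$.
\end{proposition}

\begin{proof}
The action of $\Bir(X)$ on $\NS(X)$ has finite kernel. So some element multiplies $D_\pm$ by $\lambda^{\pm1}$, where $\lambda>1$ is a unit, hence irrational. The orbit of an ample class under this element spans the positive cone, which is therefore movable. There is a wall, since otherwise the element would be biregular. The walls are locally finite and are shifted by it. This gives all but the last assertion.

The classes of lines attached to two adjacent walls lie in $\frac1{2n-2}\NS(X)$, and their Gram determinant is $-\kappa^2\kappa'^2\sinh^2\tau_j$. Hence $(2n-2)^4\kappa^2\kappa'^2\sinh^2\tau_j\geq|\disc\NS(X)|$.
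\end{proof}

\begin{proposition}\label{prop:six}
For $n=3$, every non-divisorial wall is of type I or II.
\end{proposition}

\begin{proof}
Up to the sign of $a$, condition \eqref{eq:wall} leaves $a^2=-2$ with $(a,v)=2$ or $1$. The lattice $\Z a+\Z v$ is then as in (I) or (II), of determinant $-12$ or $-9$. The first has no proper even overlattice. A proper overlattice of the second is a hyperbolic plane, and would make the wall divisorial.
\end{proof}

\begin{proposition}\label{prop:fam}
For every $n\geq2$ and every positive non-square integer $e$, there is a $19$-dimensional family of varieties of $K3^{[n]}$-type whose members of Picard number two have
\[
\NS(X)\cong\langle-2(n+3)\rangle\oplus\langle2(n+3)e\rangle,
\]
$\Bir(X)$ infinite, $\Aut(X)$ finite, and all walls of type I. Such members exist over number fields.
\end{proposition}

\begin{proof}
Let $M$ be the orthogonal sum of the lattice $\Z a+\Z b$ of type I and of $\Z z$, where $z^2=2(n+3)e$, and put $v=a+b$. It embeds primitively in the Mukai lattice, and surjectivity of the period map gives the family. For $a'=xa+yb+jz$ and $u=x-y$ we have
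\[
q(\bar a')=-\tfrac{n+3}{2}(u^2-4ej^2).
\]
If $a'$ satisfies \eqref{eq:wall}, then $-\frac{n+3}2\leq q(\bar a')<0$. Hence $u^2-4ej^2=1$, $a'^2=-2$ and $(a',v)=\pm(n-1)$. As $(u,j)$ is primitive, $\Z a'+\Z v$ is saturated, so the wall is of type I.

Thus the movable cone is the positive cone, whose boundary is irrational, while the nef cone has a rational boundary ray. By \cite{O2}, $\Bir(X)$ is infinite and $\Aut(X)$ is finite. Members over number fields with the generic Picard number exist by \cite{MP}.
\end{proof}

\section{Birational automorphisms and cohomology}\label{sec:coh}

In this section $X$ is any hyperk\"ahler variety of dimension $2n$. Fix $D_\pm\in\NS(X)_\R$ on the boundary of the positive cone, with $q(D_+,D_-)=\frac12$, and put $A=D_++D_-$.

By \cite{V} and \cite{LL}, the Lie algebra $\mathfrak{so}(H^2(X,\R),q)$ acts canonically on $H^*(X,\R)$ by derivations. Its complexification contains the operator equal to $(p-p')/2$ on $H^{p,p'}$. Let $\delta$ be the element with $\delta D_\pm=\pm D_\pm$ which vanishes on $\langle D_+,D_-\rangle^\perp$. These two operators are conjugate over $\C$, which gives the following (compare \cite{O1}).

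\begin{lemma}\label{lem:weights}
For $j\leq n$, the operator $\delta$ is diagonalizable on $H^{2j}$ and on $H^{4n-2j}$, with integer eigenvalues between $-j$ and $j$. The eigenvalues $\pm j$ are simple, with eigenvectors $D_\pm^j$ and $D_\pm^j(\sigma\bar\sigma)^{n-j}$. In particular $D_\pm^{n+1}=0$.
\end{lemma}

The identity component of $\mathrm{SO}(H^{1,1}(X,\R))$ acts on the even cohomology by Hodge ring automorphisms, and moves $A$ to a K\"ahler class. So $A$ satisfies the Hodge--Riemann relations and defines a Hodge norm. We let $\|x\|$ be the sum of the Hodge norms of the components of $x$ in the eigenspaces of $\delta$. For $x\in H^{2n}(X,\R)$, the component of eigenvalue $-n$ is
\[
c(x)D_-^n,\qquad\text{where}\quad c(x)=\frac{x\cdot D_+^n}{D_+^n\cdot D_-^n}.
\]

For $X$ of $K3^{[n]}$-type, parallel transport and the action of $\mathrm{SO}(H^2(X,\R))$ show that the even cohomology ring, together with $D_\pm$ and this norm, depends up to isomorphism only on $n$. This is why our constants will be independent of $X$.

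Replacing $D_\pm$ by $e^{\pm\tau}D_\pm$, with $\tau>0$, replaces $\|x\|$ by $\|e^{-\tau\delta}x\|$. Under this change,
\begin{equation}\label{eq:shift}
c(x)\text{ is multiplied by }e^{n\tau},\qquad \|x-c(x)D_-^n\|\text{ by at most }e^{(n-1)\tau}.
\end{equation}

The next lemma is a version of a theorem of Huybrechts \cite{H}.

\begin{lemma}\label{lem:flop}
Let $X\to\bar X\leftarrow X'$ be a flop between hyperk\"ahler varieties. There is an isomorphism of rings $H^*(X)\cong H^*(X')$ induced by the graph of the flop plus an algebraic cycle supported on the product of the exceptional loci.
\end{lemma}

\begin{proof}
By \cite[Theorem 2.2]{N1}, the Kuranishi spaces of $X$ and $X'$ are finite over that of $\bar X$, and both contractions deform to isomorphisms at a general point. The limit of the graphs of the isomorphisms $X_t\cong X'_t$ along a general arc is a cycle in $X\times_{\bar X}X'$ with the required properties.
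\end{proof}

We use this isomorphism to identify $H^*(X)$ and $H^*(X')$. Density will be detected as follows.

\begin{lemma}\label{lem:degree}
Let $f\in\Bir(X)$ have spectral radius $\lambda>1$ on $\NS(X)$. Let $V$ be an irreducible subvariety of codimension $j$, at whose generic point all $f^m$, $m>0$, are local isomorphisms. If $\bigcup_{m>0}f^m(V)$ is not Zariski-dense, then $\deg f^m(V)=O(\lambda^{(j-1)m})$.
\end{lemma}

\begin{proof}
Let $Y$ be a hypersurface containing all $f^m(V)$, and let $H$ be a very ample class such that $V$ is cut out by sections of $H$. As $f$ is an isomorphism in codimension one, $f^m(V)$ is cut out near its generic point by sections of $f^m_*H$. There is an integer $r_m=O(\lambda^m)$ such that $r_mH-f^m_*H$ is base point free. So $f^m(V)$ is a proper component of the intersection of $Y$ with $j-1$ members of $|r_mH|$, and its degree is at most $r_m^{j-1}\deg Y$ by the refined B\'ezout theorem \cite[Section 12.3]{F}.
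\end{proof}

\section{Crossing a wall}\label{sec:wall}

Let $X\dashrightarrow X'$ be the flop at a wall of type I or II, with exceptional loci $E$ and $E'$, where $X$ has Picard number two. Normalize $D_\pm$ so that $A=D_++D_-$ spans the wall and $D_-\cdot\ell>0$ for a line $\ell$ in a fibre of $E$. Then $\ell=\kappa(D_+-D_-)$, so $D_\mp\cdot\ell=\pm\kappa/2$. Put
\[
w=A^{n-k}[E],\qquad w'=A^{n-k}[E'].
\]
By Proposition \ref{prop:geom}, $A|_E$ comes from $B$, and $\int_BA^{2n-2k}=1$. In this section, all implied constants depend only on $n$.

\begin{lemma}\label{lem:w}
We have $\|w\|,\|w'\|=O(1)$, and $D_-^n\cdot w=D_+^n\cdot w'=2^{-n}\binom nk\kappa^k$. Moreover,
\[
\gamma:=(D_-^n\cdot w)\,c(w')=\frac{1}{2^nn!}\binom nk^2\kappa^{2k}<1.
\]
\end{lemma}

\begin{proof}
Since $A^{2n-2k+1}[E]=0$, the class $[E]$ is primitive. So the square of the Hodge norm of $w$ is a universal multiple of
\[
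|w\cdot w|=\Big|\int_EA^{2n-2k}c_k(\Omega_{E/B})\Big|=k+1.
\]

On $E$ write $D_\mp=\frac12(A\pm\kappa h)$, where $h$ has degree one on lines. In type II, comparing the identities $(A\pm\kappa h)^{n+1}=0$ gives $\int_EAh^n=0$. In both types, expanding $(A+\kappa h)^nA^{n-k}$ now gives $D_-^n\cdot w$. The statements about $w'$ are symmetric.

The Fujiki relation $\int x^{2n}=\frac{(2n)!}{2^nn!}q(x)^n$ gives $D_+^n\cdot D_-^n=n!/2^n$, and hence the formula for $\gamma$. Explicitly,
\[
\gamma_{\rm I}=\frac{(n+3)^n}{4^nn!},\qquad \gamma_{\rm II}=\frac{2n^{2n}}{4^n(n-1)^{n-1}n!}.
\]
We have $\gamma_{\rm I}=\frac{25}{32}$ for $n=2$, and $\gamma_{\rm I}=\frac9{16}$, $\gamma_{\rm II}=\frac{243}{256}$ for $n=3$. By Stirling's inequality, $\gamma_{\rm I}$ and $\gamma_{\rm II}$ are at most $(e/4)^n/\sqrt{2\pi n}$ times $e^3$ and $2en$ respectively. Both bounds are less than $1$ for $n\geq4$.
\end{proof}

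The following estimate is the key point. It is related to the Pl\"ucker formula for Mukai flops \cite{Le}, and makes no assumption on how $V$ meets $E$.

\begin{proposition}\label{prop:excess}
Let $0<\varepsilon\leq1$. Suppose that $D_-+\varepsilon A$ is nef on $X$ and $D_++\varepsilon A$ is nef on $X'$. Let $V\not\subset E$ be an irreducible Lagrangian subvariety of $X$, with strict transform $V'\subset X'$. Then
\[
[V']=[V]-\mu w',\qquad\text{where}\quad \mu=[V]\cdot w+O\big((D_-+\varepsilon A)A^{n-1}\cdot[V]\big).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:flop}, $[V']-[V]$ is the class of a cycle on $E'$. In type I it is therefore a multiple of $w'$. In type II, $B$ has Picard number one, so it is a combination of $A[E']$ and $D_+[E']$. Now $\sigma$ annihilates $[V]$, $[V']$ and $A[E']$. It does not annihilate $D_+[E']$, because $\int_{E'}\sigma\bar\sigma D_+^k\neq0$. So again $[V']-[V]=-\mu w'$ for some $\mu\in\R$.

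Let $p:\widehat X\to X$ and $p':\widehat X\to X'$ be the common blow-up of $E$ and $E'$. Let $F$ be its exceptional divisor and $\widehat V$ the strict transform of $V$. A fibre of $F\to B$ is the incidence variety in $\P^k\times(\P^k)^\vee$. If $h,h'$ are its hyperplane classes, then on such a fibre
\[
F=-h-h',\qquad A=0,\qquad p^*D_-=\tfrac\kappa2h,\qquad p'^*D_+=\tfrac\kappa2h'.
\]
For any divisor class $x$ we have $p'^*x=p^*x+(x\cdot\ell)F$.

Consider $Z=A^{n-k}\cdot F\cdot\widehat V$. It is represented by a non-negative combination of $(k-1)$-dimensional subvarieties of fibres of $F\to B$. This is clear in type I. In type II, $\sigma$ vanishes on every subvariety of $V$, so no component of $F\cap\widehat V$ dominates $B$; and $A|_F$ comes from an ample class on $B$.

Put $r=D_+-D_-$. Then $A^{n-k}r^k\cdot w'=\kappa^k$ and $p'^*r=p^*r-\kappa F$, so
\[
\mu=-\kappa^{-k}A^{n-k}\big((p'^*r)^k-(p^*r)^k\big)\cdot\widehat V=\sum_{i=0}^{k-1}(-h)^ih'^{\,k-1-i}\cdot Z.
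\]
On the other hand, the blow-up formula \cite[Proposition 6.7]{F} gives $[V]\cdot w=c_{k-1}(Q)\cdot Z$, where $Q=p^*\Omega_{E/B}/\mathcal O_F(F)$. On a fibre, $c(Q)=(1-h)^{k+1}/(1-h-h')$, so $c_{k-1}(Q)\equiv h'^{\,k-1}$ modulo $h$. Thus $\mu-[V]\cdot w$ is a universal combination of the numbers $h^ih'^{\,k-1-i}\cdot Z$ with $i\geq1$. These are non-negative, and at most $h(h+h')^{k-2}\cdot Z$.

To bound the last number, use the nef classes
\[
\alpha=p^*(D_-+\varepsilon A),\qquad L=\alpha+p'^*(D_++\varepsilon A)=(1+2\varepsilon)A-\tfrac\kappa2F.
\]
They restrict to $\frac\kappa2h$ and $\frac\kappa2(h+h')$ on the fibres. Since $A$, $\alpha$ and $L$ are nef and $F\cdot\widehat V$ is effective,
\begin{align*}
\left(\tfrac\kappa2\right)^kh(h+h')^{k-2}\cdot Z&=\alpha L^{k-2}A^{n-k}\big((1+2\varepsilon)A-L\big)\cdot\widehat V\\
&\leq3\,\alpha L^{k-2}A^{n-k+1}\cdot\widehat V\ \leq\ 3^{k-1}\alpha A^{n-1}\cdot\widehat V.\qedhere
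\end{align*}
\end{proof}

\begin{proposition}\label{prop:cross}
There are $\varepsilon>0$ and $C>1$, depending only on $n$, with the following property. Suppose that $D_-+\varepsilon A$ is nef on $X$ and $D_++\varepsilon A$ is nef on $X'$. Let $V\subset X$ be an irreducible Lagrangian subvariety with
\[
c:=c([V])>0,\qquad\|[V]-cD_-^n\|\leq\varepsilon c.
\]
Then $A^n\cdot[V]\geq c/C$, the subvariety $V$ is not contained in $E$, and
\[
c([V'])\geq c/C,\qquad\|[V']\|\leq C\,c([V']).
\]
\end{proposition}

\begin{proof}
We have $A^n\cdot[V]=(n!/2^n+O(\varepsilon))c$. For small $\varepsilon$ this proves the first assertion, and also the second because $A^n|_E=0$. As $D_-^{n+1}=0$, the error term in Proposition \ref{prop:excess} is $O(\varepsilon c)$. By Lemma \ref{lem:w}, $\mu=(D_-^n\cdot w+O(\varepsilon))c$, and so
\[
c([V'])=(1-\gamma+O(\varepsilon))c,\qquad\|[V']\|=O(c).
\]
It remains to take $\varepsilon$ small compared to $1-\gamma$.
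\end{proof}

\section{Cohomologically hyperbolic case}\label{sec:hyp}

In this section $X$ is again an arbitrary hyperk\"ahler variety of dimension $2n$. We prove the geometric part of Theorem B.

\begin{theorem}\label{thm:hyp}
Let $f\in\Bir(X)$ be cohomologically hyperbolic. If $\bigcup_{m>0}\Ind(f^m)$ is not Zariski-dense, then an iterate of $f$ is biregular.
\end{theorem}

The dynamical degree $\lambda_j(f)$ is the exponential growth rate of $\deg f^m(\Lambda)$, where $\Lambda$ is a very general $j$-dimensional linear section of $X$. The sequence $\lambda_j(f)$ is log-concave and birationally invariant, and $\lambda_j(f^{-1})=\lambda_{2n-j}(f)$; see \cite{DS}. We also need the following fact (\cite{W}, \cite{N1}, \cite{K}). If $E$ is a component of codimension $k$ of the exceptional locus of a birational contraction of $X$, then its image has dimension $2n-2k$, and $\sigma|_E$ is generically the pull-back of a symplectic form on that image.

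\begin{definition}
Let $G$ be a prime divisor on a smooth variety and $\eta\neq0$ a regular differential form. The logarithmic order $\nu_G(\eta)$ is the order of vanishing of $\eta$ along $G$ as a section of $\Omega^\bullet(\log G)$.
\end{definition}

This is the divisorial case of Temkin's K\"ahler seminorm \cite{T}.

\begin{lemma}\label{lem:log}
Let $\eta=\sigma^{n-k+1}$, where $1\leq k\leq n$. Let $u:Y\to X$ be a birational morphism with $Y$ smooth, and let $G\subset Y$ be a prime divisor.

1) Suppose that $u$ factors through a birational morphism $g:Y\to\widehat X$, with $\widehat X$ smooth. Let $F\subset\widehat X$ be a reduced simple normal crossing divisor, on each component of which $\eta$ restricts to zero. Then $\nu_G(u^*\eta)\geq\ord_G(g^*F)$.

2) If $W=u(G)$ has codimension at most $k$, then $\nu_G(u^*\eta)\leq\ord_G(\mathcal I_W)$.
\end{lemma}

\begin{proof}
1) Locally let $F=\{y_1\cdots y_r=0\}$. The coefficient of $dy_I$ in $\eta$ is divisible by each $y_i$ with $i\leq r$, $i\notin I$. So $\eta$ is $y_1\cdots y_r$ times a logarithmic form, and logarithmic forms pull back to logarithmic forms.

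2) Take coordinates $z_1,\dots,z_d,y_1,\dots,y_{2n-d}$ at the generic point of $W$, with $W=\{y=0\}$ and $e=\ord_G(\mathcal I_W)=\ord_G(y_1)$. At the generic point of $G$, the forms $dz_1,\dots,dz_d,dy_1/y_1$ are part of a basis of $\Omega^1(\log G)$, and each $dy_i$ has logarithmic order at least $e$. If $\eta|_W\neq0$, it follows that $\nu_G(u^*\eta)=0$.

Otherwise, along $W$ we can write $\eta=\sum_Idz_I\wedge\varphi_I$ modulo terms with at least two factors $dy_i$, where the $\varphi_I$ are conormal vectors. The form $\eta$ is non-zero on every subspace of codimension less than $k$ of the tangent space. In particular it is non-zero on $T_W+\C\xi$ for each $\xi\notin T_W$, so the $\varphi_I$ span the conormal space. Hence there is a form $\theta$ in the $dz_i$, regular at the generic point of $W$, with
\[
\eta\wedge\theta=dz_1\wedge\dots\wedge dz_d\wedge dy_1+(\text{terms of logarithmic order at least }2e).
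\]
Thus $\nu_G(u^*\eta)\leq\nu_G(u^*(\eta\wedge\theta))=e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Suppose that no iterate of $f$ is biregular. Let $U\neq\emptyset$ be the complement of the closure of $\bigcup_{m>0}\Ind(f^m)$. Since $K_X$ is trivial, each $f^m$ is an open immersion on $U$, and therefore $f(U)\subset U$.

\smallskip
\emph{Step 1: decomposition into flops.} The spectral radius of $f$ on $\NS(X)$ is $\lambda=\lambda_1(f)>1$. Choose $D_\pm$ with $f_*D_\pm=\lambda^{\pm1}D_\pm$. These two eigenlines are Galois conjugate. So the rational classes orthogonal to one of them are orthogonal to both, and form a negative definite space. Replacing $f$ by an iterate, we may assume that it fixes them.

Let $H$ be very ample. Run the minimal model program for $f^*H$ with scaling of $H$ \cite{BCHM}. It decomposes $f$ into a non-empty chain of flops, between varieties which are smooth by \cite{N2}. A flopped curve $\ell$ has $f^*H\cdot\ell<0<H\cdot\ell$. So its class is not fixed by $f$, and $D_+\cdot\ell\neq0$. It also lies in the base locus of $|f^*H|$, so by induction all the flops are isomorphisms on $U$.

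Let $k$ be the least codimension of a component of their exceptional loci; it is the same on both sides of the flops, and $2\leq k\leq n$. After rotating the chain cyclically, we may assume that such a component $E$ belongs to the first flop. Let $S\supset E$ be the closed set where the successive flops are not all local isomorphisms. Then $S\cap U=\emptyset$, the codimension of $S$ is $k$, and $\eta=\sigma^{n-k+1}$ vanishes on $S$.

Lemma \ref{lem:flop} gives a Hodge ring automorphism $T$ of $H^*(X)$ extending $f_*$. It commutes with $\delta$, and $\lambda^{-\delta}T$ fixes $A$, hence preserves the Hodge norm. So $T$ multiplies norms by $\lambda^i$ on the $i$-eigenspace of $\delta$.

For $j<k$, all iterates of a very general $j$-dimensional linear section avoid $S$. Their classes are therefore $T^m(H^{2n-j})$, and their degrees are comparable to $\lambda^{jm}$. The same applies to $f^{-1}$, so
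\begin{equation}\label{eq:low}
\lambda_j(f)=\lambda_{2n-j}(f)=\lambda^j\qquad\text{for }j<k.
\end{equation}

\emph{Step 2: intersections with $S$.} Choose a modification $p:\widehat X\to X$, an isomorphism outside $S$, such that $\widehat X$ is smooth and projective, $p'=f\circ p$ is regular, and $F=p^{-1}(S)_{\rm red}$ is a simple normal crossing divisor. Fix $L$ ample on $\widehat X$. Let $\Lambda$ be a very general $k$-dimensional linear section of $X$, let $\widehat\Lambda_m\subset\widehat X$ be the strict transform of $f^m(\Lambda)$, and put $I_m=F\cdot L^{k-1}\cdot\widehat\Lambda_m$. We claim that
\begin{equation}\label{eq:I}
I_m=O(\lambda^{(k-1)m}).
\end{equation}

Fix a divisor $R\in|dH|$ containing $X\setminus U$. Take a smooth projective $Y$ with birational morphisms $u:Y\to X$ and $g:Y\to\widehat X$ such that $pg=f^mu$. Let $G$ be a component of $g^*F$ whose image $u(G)$ has codimension at most $k$. Then $u(G)\subset R$, because $f^m(U)\cap S=\emptyset$. The forms $u^*\eta$ and $(pg)^*\eta$ are proportional, so the two parts of Lemma \ref{lem:log} give
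\[
\ord_G(g^*F)\leq\nu_G(u^*\eta)\leq\ord_G(u^*R).
\]
The other components of $g^*F$ have zero intersection with $u^*H^{2n-k}$. Hence
\[
I_m=g^*F\cdot g^*L^{k-1}\cdot u^*H^{2n-k}\leq d\,g^*L^{k-1}\cdot u^*H^{2n-k+1}.
\]
The last intersection number is the $L$-degree of the $m$-th iterate of a very general $(k-1)$-dimensional linear section. This iterate avoids $S$, so Step 1 gives \eqref{eq:I}.

\smallskip
\emph{Step 3: conclusion.} A class $\zeta\in H^{2k}(\widehat X)$ vanishing on $\widehat X\setminus F$ is a sum of Gysin images of classes on the components of $F$ \cite[Corollary 8.2.8]{D}. So $\zeta\cdot\widehat\Lambda_m=O(I_m)$. Apply this to $p^*[E]$, and to $p'^*\xi-p^*T^{-1}\xi$ for $\xi$ in a basis of $H^{2k}(X)$. For $x_m=[f^m(\Lambda)]$ we obtain
\[
[E]\cdot x_m=O(\lambda^{(k-1)m}),\qquad x_{m+1}=Tx_m+O(\lambda^{(k-1)m}).
\]
By Lemma \ref{lem:weights}, the second relation implies that for some constant $b$,
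\[
x_m=b\lambda^{km}D_+^k(\sigma\bar\sigma)^{n-k}+O(m\lambda^{(k-1)m}).
\]
One of $\pm D_+$ is ample on the $k$-dimensional general fibres of the contraction of $E$, and $\sigma^{n-k}$ is a volume form on its image. So $\int_ED_+^k(\sigma\bar\sigma)^{n-k}\neq0$, and the first relation forces $b=0$. Thus $\lambda_k(f)\leq\lambda^{k-1}$. By \eqref{eq:low} and log-concavity, the largest dynamical degree is attained at both $k-1$ and $2n-k+1$. This contradicts cohomological hyperbolicity.
\end{proof}

\section{Potential density}\label{sec:pd}

We first prove the geometric statement behind Theorem A.

\begin{proposition}\label{prop:dense}
Let $X$ be as in Proposition \ref{prop:chambers}, with all walls of type I or II, and with $|\disc\NS(X)|$ large in terms of $n$. Then there are a rational Lagrangian subvariety $V\subset X_1$ and $f\in\Bir(X_1)$ such that all $f^m$, $m>0$, are local isomorphisms at the generic point of $V$, and $\bigcup_{m>0}f^m(V)$ is Zariski-dense.
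\end{proposition}

\begin{proof}
Let $E'\subset X_1$ be the exceptional locus at the wall $A_0$. In type I, take $V=E'=\P^n$. In type II, let $V$ be the preimage in $E'$ of a rational curve on $B$. Such a curve exists by \cite{MM}, and $V$ is rational by Tsen's theorem. In both cases $V$ is Lagrangian, and $[V]$ is a positive multiple of $w'$.

Write $c_j$ and $\|\cdot\|_j$ for the functions $c$ and $\|\cdot\|$ attached to the pair $e^{\pm s_j}D_\pm$. Take $\varepsilon$ and $C$ from Proposition \ref{prop:cross}. By Lemma \ref{lem:w}, we may enlarge $C$, in terms of $n$ only, so that $\|w'\|\leq C\,c(w')$. By Proposition \ref{prop:chambers}, we may assume that every gap $\tau$ satisfies
\[
Ce^{-\tau}\leq\varepsilon,\qquad (e^{2\tau}-1)^{-1}\leq\varepsilon,\qquad C\leq e^{\tau/2}.
\]
The second inequality gives the nefness hypotheses of Proposition \ref{prop:cross} at every wall. Indeed, in the normalization of Section \ref{sec:wall}, an adjacent wall at distance $\tau$ is spanned by $D_\mp+(e^{2\tau}-1)^{-1}A$.

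We show by induction on $j\geq1$ that the strict transform $V_j\subset X_j$ of $V_1=V$ is defined, and that
\[
0<\|[V_j]\|_{j-1}\leq C\,c_{j-1}([V_j]).
\]
This holds for $j=1$. If it holds for $j$, then by \eqref{eq:shift} and the first inequality above, $V_j$ satisfies the hypothesis of Proposition \ref{prop:cross} at the wall $A_j$. That proposition gives the assertion for $j+1$. Together with \eqref{eq:shift}, it also gives
\[
A_j^n\cdot[V_j]\geq c_j([V_j])/C,\qquad c_{j+1}([V_{j+1}])\geq C^{-1}e^{n\tau_j}c_j([V_j])\geq e^{(n-1/2)\tau_j}c_j([V_j]).
\]

Let $f$ be the composition of the flops $X_1\dashrightarrow X_{N+1}$ with the isomorphism $X_{N+1}\cong X_1$. Its spectral radius is $\lambda=e^{\tau_1+\dots+\tau_N}$, and its positive iterates are local isomorphisms at the generic point of $V$. We have
\[
A_1^n\cdot[f^m(V)]=A_{mN+1}^n\cdot[V_{mN+1}]\geq C^{-1}c_1([V])\,\lambda^{(n-1/2)m}.
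\]
By Lemma \ref{lem:degree}, the union of the $f^m(V)$ is Zariski-dense.
\end{proof}

\begin{proof}[Proof of Theorem A]
The models $X_j$ and the map $f$ are defined over $\overline\Q$, and $V$ can be chosen over $\overline\Q$. Let $K$ be a number field over which $X\dashrightarrow X_1$, $f$ and a birational parametrization of $V$ are defined. The $K$-points are dense in every $f^m(V)$. By Proposition \ref{prop:dense} they are dense in $X_1$, and hence in $X$.

There are finitely many lattices of rank two with bounded non-zero discriminant, so assertion 1 follows from Propositions \ref{prop:chambers} and \ref{prop:six}. Assertion 2 follows from Proposition \ref{prop:fam} with $e$ large. There is no rational Lagrangian fibration because $\NS(X)$ has no non-zero isotropic vector.
\end{proof}

\begin{proof}[Proof of Theorem B]
The alternative is Theorem \ref{thm:hyp}. In its second case, decompose $f$ into flops. Choose a number field $K$ over which they are defined and over which the finitely many components of their exceptional loci have dense points.

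Follow a point of $\Ind(f^m)$ along the repeated chain of flops, until it first lies in an exceptional locus. All the preceding maps are local isomorphisms at this point. So it lies on a subvariety of $X$ which is birational over $K$ to one of these components. Hence the closure of $X(K)$ contains every $\Ind(f^m)$, and is equal to $X$.

Finally, if the exceptional loci have dimension $n$, then the normalizations of their components are projective spaces by \cite[Sections 8 and 9]{CMS}, so the components are PD.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[A]{A} E. Amerik, \emph{On an automorphism of $\mathrm{Hilb}^{[2]}$ of certain K3 surfaces}, Proc. Edinb. Math. Soc. 54 (2011).

\bibitem[ABR]{ABR} E. Amerik, F. Bogomolov, M. Rovinsky, \emph{Remarks on endomorphisms and rational points}, Compos. Math. 147 (2011).

\bibitem[AL]{AL} E. Amerik, M. Lozhkin, \emph{An example of potential density on $Hilb^3$ of a K3 surface}, arXiv preprint (2024).

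\bibitem[AVe]{AVe} E. Amerik, M. Verbitsky, \emph{Contraction centers in families of hyperk\"ahler manifolds}, Selecta Math. 27 (2021).

\bibitem[AVo]{AVo} E. Amerik, C. Voisin, \emph{Potential density of rational points on the variety of lines of a cubic fourfold}, Duke Math. J. 145 (2008).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BHT]{BHT} A. Bayer, B. Hassett, Y. Tschinkel, \emph{Mori cones of holomorphic symplectic varieties of K3 type}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).

\bibitem[BL]{BL} B. Bakker, C. Lehn, \emph{A global Torelli theorem for singular symplectic varieties}, J. Eur. Math. Soc. 23 (2021).

\bibitem[BM]{BM} A. Bayer, E. Macr\`\i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. 198 (2014).

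\bibitem[BT]{BT} F. Bogomolov, Y. Tschinkel, \emph{Density of rational points on elliptic K3 surfaces}, Asian J. Math. 4 (2000).

\bibitem[C]{C} F. Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier 54 (2004).

\bibitem[CMS]{CMS} K. Cho, Y. Miyaoka, N. Shepherd-Barron, \emph{Characterizations of projective space and applications to complex symplectic manifolds}, Adv. Stud. Pure Math. 35 (2002).

\bibitem[D]{D} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[DS]{DS} T.-C. Dinh, N. Sibony, \emph{Une borne sup\'erieure pour l'entropie topologique d'une application rationnelle}, Ann. of Math. 161 (2005).

\bibitem[F]{F} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[G]{G} T. Gong, \emph{On potential density of rational points on hyperk\"ahler varieties}, arXiv:2611.00311.

\bibitem[H]{H} D. Huybrechts, \emph{The K\"ahler cone of a compact hyperk\"ahler manifold}, Math. Ann. 326 (2003).

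\bibitem[HT1]{HT1} B. Hassett, Y. Tschinkel, \emph{Abelian fibrations and rational points on symmetric products}, Internat. J. Math. 11 (2000).

\bibitem[HT2]{HT2} B. Hassett, Y. Tschinkel, \emph{Flops on holomorphic symplectic fourfolds and determinantal cubic hypersurfaces}, J. Inst. Math. Jussieu 9 (2010).

\bibitem[HT3]{HT3} B. Hassett, Y. Tschinkel, \emph{Extremal rays and automorphisms of holomorphic symplectic varieties}, in: K3 surfaces and their moduli, Birkh\"auser, 2016.

\bibitem[K]{K} D. Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).

\bibitem[Le]{Le} N. C. Leung, \emph{Lagrangian submanifolds in hyperk\"ahler manifolds, Legendre transformation}, J. Differential Geom. 61 (2002).

\bibitem[LL]{LL} E. Looijenga, V. Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. 129 (1997).

\bibitem[MM]{MM} S. Mori, S. Mukai, \emph{The uniruledness of the moduli space of curves of genus 11}, Lecture Notes in Math. 1016, Springer, 1983.

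\bibitem[MP]{MP} D. Maulik, B. Poonen, \emph{N\'eron--Severi groups under specialization}, Duke Math. J. 161 (2012).

\bibitem[N1]{N1} Y. Namikawa, \emph{Deformation theory of singular symplectic $n$-folds}, Math. Ann. 319 (2001).

\bibitem[N2]{N2} Y. Namikawa, \emph{On deformations of $\Q$-factorial symplectic varieties}, J. Reine Angew. Math. 599 (2006).

\bibitem[O1]{O1} K. Oguiso, \emph{A remark on dynamical degrees of automorphisms of hyperk\"ahler manifolds}, Manuscripta Math. 130 (2009).

\bibitem[O2]{O2} K. Oguiso, \emph{Automorphism groups of Calabi--Yau manifolds of Picard number 2}, J. Algebraic Geom. 23 (2014).

\bibitem[T]{T} M. Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}, in: Nonarchimedean and tropical geometry, Springer, 2016.

\bibitem[V]{V} M. Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. 6 (1996).

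\bibitem[W]{W} J. Wierzba, \emph{Contractions of symplectic varieties}, J. Algebraic Geom. 12 (2003).

\bibitem[X]{X} Z. Xu, \emph{Potential density for hyper-K\"ahler fourfolds}, arXiv:2612.42794.

\end{thebibliography}

\end{document}
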